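# Asymptotic Secant Distributions in Desarguesian Planes and Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

The secant distribution of a point set in a finite projective plane records how many lines meet the set in each possible number of points. It is equivalent to the weight distribution of a projective code of dimension three when the plane is Desarguesian. Nagy and Weiner asked how small the largest entry of this distribution can be in a plane of order $q$. They placed the answer between $(1/\sqrt3-o(1))q^{3/2}$ and $(\sqrt{2/\pi}+o(1))q^{3/2}$.

We prove that the answer for $\mathrm{PG}(2,q)$ is $(1/\sqrt3+o(1))q^{3/2}$, as $q$ runs through all prime powers. This follows from a general theorem on hyperplane intersections in $\mathrm{PG}(r,q)$: at every density, every compactly supported law with the correct mean and variance occurs in the limit, and no hyperplane lies appreciably outside the range of that law. The same theorem shows that the discrepancy of $\mathrm{PG}(2,q)$ is $(1+o(1))\sqrt q$. It also shows that, for $t/q$ bounded away from $0$ and $1$, the largest arc of degree $t$ has $tq-o(q^{3/2})$ points. The proof couples two stopped random walks to obtain functions with equal Fourier magnitudes, and transfers them to the geometry by means of Gauss sums.

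## I. Introduction

A spanning set $S$ of points in $\mathrm{PG}(r,q)$ defines a projective linear code of length $|S|$ and dimension $r+1$. The nonzero weights of the code are the numbers $|S|-|S\cap H|$, where $H$ runs over the hyperplanes. Double counting fixes the mean and the variance of these numbers. A basic question is what other restrictions their distribution must obey. For a random set the distribution is approximately Gaussian. Algebraic examples, such as two-weight codes [3], can be far from Gaussian, but they usually require special parameters.

For a set $S$ in a projective plane of order $q$, let $B(S)$ be the largest number of lines that meet $S$ in the same number of points. Nagy and Weiner [12] posed the problem of determining $\min_S B(S)$, and proved that

$$\frac{q^2+q+1}{\sqrt{3q+1}}\leqslant \min_S B(S)\leqslant\Big(\sqrt{2/\pi}+o(1)\Big)q^{3/2}. \tag{1}$$

The upper bound comes from a random set. The lower bound comes from the variance, and corresponds to secant sizes spread evenly over an interval.

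Two older problems are of the same kind. The first concerns the *discrepancy*, which is the smallest $D$ such that some coloring of the points by $\pm1$ has all line sums in $[-D,D]$. Spencer [16] proved that, for an absolute constant $C$,

$$\sqrt q\leqslant D\leqslant C\sqrt q. \tag{2}$$

If $q$ is a square, unions of disjoint Baer subplanes of $\mathrm{PG}(2,q)$ attain the lower bound asymptotically. For hyperplanes of $\mathrm{PG}(r,2)$, the corresponding sharp result is essentially Schmidt's solution [14] of the Patterson–Wiedemann conjecture.

The second concerns $M_t(q)$, the largest size of a set in $\mathrm{PG}(2,q)$ with at most $t$ points on each line. Such a set is called an arc of degree $t$. Barlotti's bound [2] is

$$M_t(q)\leqslant (t-1)q+t. \tag{3}$$

Equality holds when $q$ is even and $t$ divides $q$ [4]. Other good constructions are known for particular $t$ and $q$; see the survey [1].

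In this paper, we show that in Desarguesian spaces the mean and the variance are asymptotically the only restrictions (Theorem 3). Consequently, the lower bounds in (1) and (2) are asymptotically exact for $\mathrm{PG}(2,q)$. Bound (3) is exact up to $o(q^{3/2})$ when $t/q$ is bounded away from $0$ and $1$. No arithmetic condition is placed on the prime power $q$. The proof has three parts.

Under a Singer cycle [15], summing a function over hyperplanes is a convolution. Up to scaling, it changes the phases of the nonconstant Fourier coefficients and preserves their magnitudes. We show first that, on a binary cube, two functions with equal Fourier magnitudes can have any two value distributions with mean zero and equal variance, up to a small error (**Construction A**). This uses Skorokhod's idea of realizing a law by a stopped walk.

We then choose characters of the Singer group whose Gauss sums supply the required phases (**Construction B**). The link between weights and Gauss sums is classical [11]. Independence theorems for Gauss sums are due to Katz [7] and Rojas-León [13]. We derive the version needed here from Katz's bound for hypergeometric sums [8].

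Finally, we round the resulting fractional set by partial coloring. Gauss sums with controlled arguments and discrepancy theory were combined earlier by Schmidt [14], whose work is the closest precedent for our method.

Section II fixes notation and states the main theorem. Section III constructs the functions on the cube, and Section IV converts them into point sets. Section V gives the applications, and Section VI concludes. Three proofs are placed in the appendices.

## II. Definitions and Bounds

Throughout, $r\geqslant2$ and $q$ is a prime power. Put

$$N=\frac{q^{r+1}-1}{q-1},\qquad K=\frac{q^r-1}{q-1},\qquad \Delta=q^{(r-1)/2}.$$

The space $\mathrm{PG}(r,q)$ has $N$ points and $N$ hyperplanes. Each hyperplane has $K$ points, each point lies on $K$ hyperplanes, and two distinct points lie on $K-\Delta^2$ hyperplanes. We have $\Delta^2\leqslant K\leqslant2\Delta^2$ and $N\leqslant2\Delta^4$, so $N\to\infty$ if and only if $\Delta\to\infty$.

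For a real function $f$ on the points, write $f(H)=\sum_{P\in H}f(P)$, and let $\bar f$ be the mean of $f$. Expanding the square gives

$$\sum_H\big(f(H)-K\bar f\big)^2=\Delta^2\sum_P\big(f(P)-\bar f\big)^2. \tag{4}$$

**Definition 1.** *A probability measure on $\mathbb R$ is standard if it has compact support, mean $0$, and variance $1$. The law $\mathcal L(f)$ of a real function on a finite set or a torus is the distribution of its value at a uniformly random argument.*

We compare laws by the Wasserstein distance $W(\mu,\nu)$, the minimum of $\mathbb E|U-V|$ over couplings of $U\sim\mu$ and $V\sim\nu$. The integrals of an $L$-Lipschitz function against $\mu$ and $\nu$ differ by at most $L\,W(\mu,\nu)$. On a fixed compact interval, convergence in $W$ is the same as weak convergence.

The lower bound in (1) has the following refinement.

**Lemma 2** ([12, Proposition 3.1]). *If $S$ has $\rho N$ points in a projective plane of order $q$, then*

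$$B(S)\geqslant\frac{N}{\sqrt{12q\rho(1-\rho)+1}}. \tag{5}$$

Our main theorem is the following.

**Theorem 3.** *Let $\mu$ be a standard law supported in $[a,b]$. Let $0<\rho<1$ and $\sigma=\sqrt{\rho(1-\rho)}$. Consider any sequence of spaces $\mathrm{PG}(r_i,q_i)$ with $r_i\geqslant2$ and $N\to\infty$, and any sequence $\rho_i\to\rho$. Then there are point sets $S_i$ for which the normalized intersection sizes*

$$w_i(H)=\frac{|S_i\cap H|-\rho_iK}{\sigma\Delta}$$

*satisfy:*

1) *$W(\mathcal L(w_i),\mu)\to0$;*
2) *$a-o(1)\leqslant w_i(H)\leqslant b+o(1)$, uniformly over all hyperplanes $H$;*
3) *$|S_i|=\rho_iN+o(N/\Delta)$.*

**Remark 1** Theorem 3 identifies all possible limits. Take $\rho_i=|S_i|/N$. By (4), $w_i$ has mean $0$ and variance tending to $1$, so every weak limit has mean $0$ and variance at most $1$. Conversely, every such law is a weak limit of standard laws. To see this, take conditional means on a fine finite partition of $\mathbb R$, and restore the variance by moving a small mass to two opposite points. Hence every such law occurs; by 3), centering at the actual density does not change the limit.

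## III. Functions with Equal Fourier Magnitudes

### A. Construction on the Binary Cube

A function $x$ on $\{\pm1\}^d$ has a unique expansion $x(\omega)=\sum_{T\subseteq[d]}\hat x(T)\prod_{i\in T}\omega_i$, where $[d]=\{1,\ldots,d\}$. We call $x$ and $y$ *homometric* if $|\hat x(T)|=|\hat y(T)|$ for all $T$.

**Example 1.** On $\{\pm1\}^3$, let

$$x=\tfrac{1+\omega_1}{2}\,\omega_2+\tfrac{1-\omega_1}{2}\,\omega_3,\qquad y=\tfrac{1+\omega_1}{2}\,(\omega_2+\omega_3).$$

These functions are homometric. The first takes only the values $\pm1$, while the second takes the values $0,2,-2$ with probabilities $\frac34,\frac18,\frac18$.

In this example, the increment $\omega_3$ is added at different places in the two functions. The next construction repeats this operation. Its input is a step size $h>0$ and a cube $\Omega_0$ in which each point $\omega$ carries two compact intervals $I_\omega$ and $J_\omega$ containing $0$. Whenever new coordinates are appended, a point inherits the intervals of its projection to $\Omega_0$.

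**Construction A**

**Step 1:** Start with $\Omega=\Omega_0$ and $x=y=0$.

**Step 2:** Call $\omega\in\Omega$ *$x$-active* if both $x(\omega)\pm h$ lie in $I_\omega$, and *$y$-active* if both $y(\omega)\pm h$ lie in $J_\omega$. Stop if either kind of active point makes up at most a fraction $h$ of $\Omega$.

**Step 3:** Otherwise, choose distinct $x$-active points $u_1,\ldots,u_s$ and distinct $y$-active points $v_1,\ldots,v_s$, with $s>h|\Omega|$. On $\Omega\times\{\pm1\}^s$, define

$$x'(\omega,\xi)=x(\omega)+h\sum_{j=1}^s\mathbf 1[\omega=u_j]\,\xi_j,\qquad y'(\omega,\xi)=y(\omega)+h\sum_{j=1}^s\mathbf 1[\omega=v_j]\,\xi_j.$$

**Step 4:** Replace $(\Omega,x,y)$ by $(\Omega\times\{\pm1\}^s,x',y')$ and return to Step 2. ■

**Lemma 4.** *Let $\nu$ and $\mu$ be standard laws supported in compact intervals $I$ and $J$. For every $\varepsilon>0$, there are homometric functions $x:\{\pm1\}^d\to I$ and $y:\{\pm1\}^d\to J$ with mean zero such that $W(\mathcal L(x),\nu)\leqslant\varepsilon$ and $W(\mathcal L(y),\mu)\leqslant\varepsilon$.*

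*Proof:* For $\alpha\leqslant0\leqslant\beta$, there is a unique law of mean zero on $\{\alpha,\beta\}$. It depends continuously on $(\alpha,\beta)$ and has variance $-\alpha\beta$. Every law of mean zero is a mixture of such laws [6, Lemma 14.4].

Fix $h>0$, and approximate the mixing measures of $\nu$ and $\mu$ by equally weighted lists of $2^{d_0}$ pairs. This gives a cube $\Omega_0$ and intervals $I_\omega\subseteq I$, $J_\omega\subseteq J$. The corresponding mixtures $\nu'$ and $\mu'$ can be taken within distance $h$ of $\nu$ and $\mu$, with variances within $h$ of $1$.

Run Construction A. At every stage, $x(\omega)\in I_\omega$ and $y(\omega)\in J_\omega$, and both functions have conditional mean zero given the projection to $\Omega_0$.

Step 3 preserves homometry. The coefficients involving none of the $\xi_j$ are unchanged. Those involving exactly one $\xi_j$ have magnitude $h/|\Omega|$ in both functions, and all others vanish. Moreover, Step 3 increases $\mathbb Ex^2=\mathbb Ey^2$ by $h^2s/|\Omega|>h^3$. Since $x$ is bounded, the construction stops.

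Write $I_\omega=[\alpha,\beta]$ and define

$$\Phi_x=\mathbb E\big[(x-\alpha)(\beta-x)\big]=\operatorname{Var}(\nu')-\mathbb Ex^2.$$

Define $\Phi_y$ in the same way using $J_\omega$. Then $|\Phi_x-\Phi_y|\leqslant2h$.

Let $L$ bound the lengths of $I$ and $J$. The product inside the expectation is at most $hL$ at an inactive point, and at most $L^2$ everywhere. By the stopping rule, one of $\Phi_x,\Phi_y$ is at most $hL+hL^2$. Hence both are $O(h)$.

Now round $x$ randomly to $\alpha$ or $\beta$, preserving its expectation. The result has law $\nu'$. When $\alpha<\beta$, the expected displacement is

$$\frac{2(x-\alpha)(\beta-x)}{\beta-\alpha}\leqslant\sqrt{(x-\alpha)(\beta-x)},$$

and otherwise it is zero. Thus $W(\mathcal L(x),\nu')\leqslant\sqrt{\Phi_x}$, and likewise $W(\mathcal L(y),\mu')\leqslant\sqrt{\Phi_y}$. Taking $h$ small proves the lemma. ■

### B. Passing to a Torus

Let $\mathbb T$ be the unit circle. For $z\in\mathbb T^k$ and $\boldsymbol n\in\mathbb Z^k$, write $z^{\boldsymbol n}=\prod_jz_j^{n_j}$. The *frequencies* of a trigonometric polynomial $\sum c_{\boldsymbol n}z^{\boldsymbol n}$ are the vectors $\boldsymbol n$ with $c_{\boldsymbol n}\neq0$. A vector is *primitive* if its entries have greatest common divisor $1$.

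In characteristic $p$, the characters $\chi$ and $\chi^p$ have the same Gauss sum with respect to the canonical additive character. We therefore cannot prescribe phases freely at proportional frequencies, and we arrange for all frequencies to be primitive.

**Lemma 5.** *For every $\delta>0$, there are $m\geqslant2$ and a real trigonometric polynomial $R$ on $\mathbb T^m$, with only primitive frequencies, such that $|R|\leqslant1$ and $\mathbb ER^2\geqslant1-\delta$.*

*Proof:* Let $f$ be the Fejér mean of order $m^2$ of the square wave $\operatorname{sign}(\operatorname{Re}z)$. Then $|f|\leqslant1$, the frequencies of $f$ are odd, and

$$\mathbb Ef^2=\sum_{j\text{ odd},\ |j|<m^2}\Big(1-\frac{|j|}{m^2}\Big)^2\frac4{\pi^2j^2}=1-O\Big(\frac{\log m}{m^2}\Big).$$

Let $f_t$ be the part of $f$ whose frequencies are divisible by $t$. It is the average of the rotations of $f$ by the $t$th roots of unity. For the square wave, this average is almost everywhere $0$ when $t$ is even, and $\pm1/t$ when $t$ is odd. The Fejér kernel is a probability density, so $|f_t|\leqslant1/3$ for all $t\geqslant2$.

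Put $F_t(z)=\prod_{j=1}^mf_t(z_j)$. This is the part of $F_1$ whose frequencies lie in $t\mathbb Z^m$. By Möbius inversion, the part of $F_1$ with primitive frequencies is

$$F^*=\sum_{1\leqslant t<m^2}\operatorname{M\ddot ob}(t)F_t.$$

Hence $|F^*-F_1|\leqslant m^23^{-m}$. Also $\mathbb EF_1^2=(\mathbb Ef^2)^m\to1$. So $R=F^*/(1+m^23^{-m})$ has the required properties when $m$ is large. ■

**Corollary 6.** *Under the hypotheses of Lemma 4, there are $k\geqslant2$, a finite set $\mathcal N=-\mathcal N$ of primitive vectors in $\mathbb Z^k$, and signs $s_{\boldsymbol n}=s_{-\boldsymbol n}\in\{\pm1\}$, together with real trigonometric polynomials*

$$X(z)=\sum_{\boldsymbol n\in\mathcal N}c_{\boldsymbol n}z^{\boldsymbol n},\qquad Y(z)=\sum_{\boldsymbol n\in\mathcal N}s_{\boldsymbol n}c_{\boldsymbol n}z^{\boldsymbol n}, \tag{6}$$

*such that $X$ takes values in $I$, $Y$ takes values in $J$, $W(\mathcal L(X),\nu)\leqslant2\varepsilon$, and $W(\mathcal L(Y),\mu)\leqslant2\varepsilon$.*

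*Proof:* Extend the functions $x,y$ of Lemma 4 multilinearly to $[-1,1]^d$. Their values are convex combinations of their values on the cube, so they remain in $I$ and $J$. Let $k=md$, split $z$ into $d$ blocks $z^{(i)}\in\mathbb T^m$, and substitute $\omega_i=R(z^{(i)})$ to obtain $X$ and $Y$.

There is no term with $T=\emptyset$, because $x$ and $y$ have mean zero. For $T\neq\emptyset$, every frequency of $\prod_{i\in T}R(z^{(i)})$ is primitive, and its nonzero blocks are exactly those indexed by $T$. Since $\hat y(T)=\pm\hat x(T)$, we obtain (6).

The polynomial $R$ has mean zero. Rounding it to $\pm1$ while preserving its expectation therefore gives a uniform sign, with mean displacement $\mathbb E(1-R^2)\leqslant\delta$. The functions $x,y$ are fixed and Lipschitz on $[-1,1]^d$, so a small enough $\delta$ gives the assertions about the laws. ■

## IV. Construction of Point Sets

### A. Prescribing Gauss Sums

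Let $Q=q^{r+1}=q^2\Delta^2$. Identify the points of $\mathrm{PG}(r,q)$ with the cyclic group $G=\mathbb F_Q^*/\mathbb F_q^*$. The hyperplanes are the sets

$$H_g=\{P\in G:\operatorname{Tr}(P/g)=0\},\qquad g\in G,$$

where $\operatorname{Tr}$ is the trace to $\mathbb F_q$. Fix a nontrivial additive character $\psi_0$ of $\mathbb F_q$, and put $\psi=\psi_0\circ\operatorname{Tr}$. We regard the dual group $\widehat G$ as the group of characters of $\mathbb F_Q^*$ that are trivial on $\mathbb F_q^*$. For $\chi\in\widehat G$, define

$$\gamma(\chi)=Q^{-1/2}\sum_{u\in\mathbb F_Q^*}\chi(u)\psi(u).$$

Then $|\gamma(\chi)|\leqslant1$, with equality for $\chi\neq1$. Since $\chi(-1)=1$, we have $\gamma(\bar\chi)=\overline{\gamma(\chi)}$. For $\chi\neq1$,

$$\sum_{P\in H_g}\chi(P)=\frac{\chi(g)}{q(q-1)}\sum_{c\in\mathbb F_q}\ \sum_{u\in\mathbb F_Q^*}\psi(cu)\chi(u)=\Delta\,\gamma(\chi)\,\chi(g). \tag{7}$$

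For $\boldsymbol\chi=(\chi_1,\ldots,\chi_k)\in\widehat G^k$, write $\boldsymbol\chi^{\boldsymbol n}=\prod_j\chi_j^{n_j}$.

**Lemma 7.** *Fix $\mathcal N$ and signs $s_{\boldsymbol n}$ as in Corollary 6, a number $\eta>0$, and an integer $M$. If $N$ is sufficiently large, there is $\boldsymbol\chi\in\widehat G^k$ such that:*

1) *$\boldsymbol\chi^{\boldsymbol n}\neq1$ whenever $0<\|\boldsymbol n\|_\infty\leqslant M$;*
2) *$|\gamma(\boldsymbol\chi^{\boldsymbol n})-s_{\boldsymbol n}|\leqslant\eta$ for all $\boldsymbol n\in\mathcal N$.*

*Proof:* See Appendix A. ■

### B. Rounding and Proof of Theorem 3

The next lemma turns a nearly $\{0,1\}$-valued function into a set, with a small error on every hyperplane.

**Lemma 8.** *There is an absolute constant $C$ with the following property. If $f:G\to[0,1]$ satisfies $\sum_Pf(P)(1-f(P))\leqslant\delta N$, then some $S\subseteq G$ satisfies*

$$\big||S\cap H|-f(H)\big|\leqslant C\big(\delta^{1/3}\Delta+\Delta^{2/3}\big)\quad\text{for every hyperplane }H.$$

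*Proof:* See Appendix B. ■

Fix the data of Theorem 3 and a number $0<\varepsilon<1$. Let $\nu$ give mass $\rho$ to $(1-\rho)/\sigma$ and mass $1-\rho$ to $-\rho/\sigma$. This law is standard. Let $I$ be the interval between its two atoms, and let $J=[a,b]$.

**Construction B**

**Step 1:** Take $X$ and $Y$ from Corollary 6. They do not depend on the space.

**Step 2:** Take $\boldsymbol\chi$ from Lemma 7, with $\eta=\varepsilon/\sum_{\boldsymbol n}|c_{\boldsymbol n}|$ and a sufficiently large constant $M\geqslant\max_{\boldsymbol n\in\mathcal N}\|\boldsymbol n\|_\infty$. Put $\theta(P)=(\chi_1(P),\ldots,\chi_k(P))\in\mathbb T^k$.

**Step 3:** Define $f(P)=\rho_i+(1-\varepsilon)\sigma X(\theta(P))$.

**Step 4:** Round $f$ to a set $S_i$ by Lemma 8. ■

*Proof of Theorem 3:* Constants in $O(\cdot)$ below depend only on $\rho,a,b$.

By Lemma 7, part 1), any prescribed number of moments of $X\circ\theta$ and $Y\circ\theta$ equal those of $X$ and $Y$, once $M$ is large. All these laws are supported in fixed compact intervals. We may thus choose $M$, independently of $i$, so that

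$$W(\mathcal L(X\circ\theta),\nu)\leqslant3\varepsilon,\qquad W(\mathcal L(Y\circ\theta),\mu)\leqslant3\varepsilon. \tag{8}$$

Since $\sigma X$ takes values in $[-\rho,1-\rho]$ and $\rho_i\to\rho$, the function $f$ takes values in $[0,1]$ for large $i$. The polynomial $(\rho+\sigma u)(1-\rho-\sigma u)$ vanishes on the support of $\nu$. By (8), the mean of $f(1-f)$ is therefore $O(\varepsilon)$ for large $i$.

By (6) and (7), for every $g\in G$,

$$\frac1\Delta\sum_{P\in H_g}X(\theta(P))=\sum_{\boldsymbol n\in\mathcal N}c_{\boldsymbol n}\,\gamma(\boldsymbol\chi^{\boldsymbol n})\,\theta(g)^{\boldsymbol n}.$$

The choice of $\eta$ puts the right side within $\varepsilon$ of $Y(\theta(g))$. Lemma 8 now gives

$$w_i(H_g)=Y(\theta(g))+O\big(\varepsilon^{1/3}+\Delta^{-1/3}\big)$$

uniformly in $g$. Together with (8), this proves 1) and 2) with error $O(\varepsilon^{1/3})$ for all large $i$. Letting $\varepsilon$ tend to zero sufficiently slowly proves them as stated.

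Finally, $\sum_H|S_i\cap H|=K|S_i|$, so $|S_i|=\rho_iN+\sigma N(\Delta/K)\,\mathbb Ew_i$. Since $\mathbb Ew_i\to0$ and $K\geqslant\Delta^2$, statement 3) follows. ■

## V. Applications

### A. The Most Frequent Secant Size

Convergence in $W$ does not control the frequency of a single secant size. To obtain that control, we apply Theorem 3 to the uniform law on $[-\sqrt3,\sqrt3]$ and then resample a small fraction of the points.

**Theorem 9.** *For each $0<\rho<1$, there are sets $S_q\subseteq\mathrm{PG}(2,q)$ with $|S_q|=(\rho+o(1))N$ and*

$$B(S_q)=\frac{(1+o(1))\,q^{3/2}}{\sqrt{12\rho(1-\rho)}},$$

*as $q\to\infty$ through the prime powers. In particular,*

$$\min_{S\subseteq\mathrm{PG}(2,q)}B(S)=\Big(\frac1{\sqrt3}+o(1)\Big)q^{3/2}.$$

*Proof:* The lower bounds are (5) and (1). For the upper bound, see Appendix C. The second statement uses $\rho=1/2$. ■

### B. Discrepancy and Arcs

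**Corollary 10.** *As $N\to\infty$ with $r\geqslant2$, the discrepancy of the hyperplanes of $\mathrm{PG}(r,q)$ is $(1+o(1))q^{(r-1)/2}$.*

*Proof:* For a coloring $f$ by $\pm1$, identity (4) gives

$$\sum_Hf(H)^2=N\Delta^2+N(K^2-\Delta^2)\bar f^{\,2}\geqslant N\Delta^2.$$

So the discrepancy is at least $\Delta$. For the upper bound, apply Theorem 3 with $\rho_i=1/2$ and $\mu$ uniform on $\{\pm1\}$. Statement 2) gives $|2|S_i\cap H|-K|\leqslant(1+o(1))\Delta$ for every $H$. ■

**Corollary 11.** *Fix $c>0$. Uniformly for integers $cq\leqslant t\leqslant(1-c)q$, we have $M_t(q)=tq-o(q^{3/2})$.*

*Proof:* By (3), only a lower bound is needed. Passing to subsequences, we may assume that $t/q\to\rho\in(0,1)$. Fix $\eta>0$, let $\mu$ be the standard law on $\{-1/\eta,\eta\}$, and put $\rho_i=(t-\eta\sqrt q)/(q+1)$.

Since $\sigma\leqslant1/2$, the set given by Theorem 3 meets every line in at most $t-\eta\sqrt q+(\eta/2+o(1))\sqrt q$ points. This is at most $t$ for large $q$. The size of the set is at least $tq-(\eta+o(1))q^{3/2}$, and $\eta$ is arbitrary. ■

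**Remark 2** Taking complements gives $t$-fold blocking sets of size $tq+o(q^{3/2})$ in the same range. An arc of size $n$ from Corollary 11 also gives a projective $[n,3,d]_q$ code with $d\geqslant n-t$. Its length exceeds the Griesmer bound by at most $t-(n-t)/q=o(\sqrt q)$.

### C. Comparison to Existing Results

Table I compares our results with earlier bounds that hold for all large prime powers $q$. The last entry in its middle column is the elementary bound from a random set.

TABLE I

EXTREMAL QUANTITIES IN $\mathrm{PG}(2,q)$

| Quantity | Earlier upper bound | This paper |
|---|---|---|
| $\min_SB(S)/q^{3/2}$ | $\sqrt{2/\pi}+o(1)$ [12] | $1/\sqrt3+o(1)$, optimal |
| discrepancy$/\sqrt q$ | $O(1)$ [16] | $1+o(1)$, optimal |
| $(tq-M_t(q))/q^{3/2}$, for $c\leqslant t/q\leqslant1-c$ | $O(\sqrt{\log q})$ | $o(1)$ |

## VI. Conclusion

We determined the possible limit laws of hyperplane intersection sizes for sets of fixed density in $\mathrm{PG}(r,q)$. This settles the problem of Nagy and Weiner asymptotically for Desarguesian planes, and shows that the constant in their general lower bound is best possible. It also gives the asymptotic discrepancy of these spaces and nearly maximal arcs of linear degree. The argument needs the field structure, so the constant for an arbitrary non-Desarguesian plane remains undetermined. We have not estimated the rates of convergence.

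## Appendix A
## Proof of Lemma 7

We use the following consequence of Katz's theorem on hypergeometric sheaves [8, Section 8.2 and Theorem 8.4.2]. Let $\alpha_1,\ldots,\alpha_e$ and $\beta_1,\ldots,\beta_e$ be characters of $\mathbb F_Q^*$ with $\alpha_i\neq\beta_j$ for all $i,j$. Then, for every $t\in\mathbb F_Q^*$,

$$\Bigg|\sum_{\substack{u,v\in(\mathbb F_Q^*)^e\\ u_1\cdots u_e=t\,v_1\cdots v_e}}\psi\Big(\sum_ju_j-\sum_jv_j\Big)\prod_j\alpha_j(u_j)\overline{\beta_j(v_j)}\Bigg|\leqslant e\,Q^{e-1/2}. \tag{9}$$

**Claim 1** *If these characters belong to $\widehat G$, then*

$$\Big|\mathbb E_{\chi\in\widehat G}\prod_{j=1}^e\gamma(\chi\alpha_j)\overline{\gamma(\chi\beta_j)}\Big|\leqslant\frac e\Delta.$$

*Proof:* Expand the Gauss sums. Averaging over $\chi$ retains exactly the terms with $\prod u_j/\prod v_j\in\mathbb F_q^*$. The average is therefore $Q^{-e}$ times the total of the sums in (9) over $t\in\mathbb F_q^*$. Its magnitude is at most $e(q-1)Q^{-1/2}\leqslant e/\Delta$. ■

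*Proof of Lemma 7:* Choose $\boldsymbol\chi\in\widehat G^k$ uniformly. The group $\widehat G$ is cyclic of order $N$. Hence, for an integer $c\neq0$, the $c$th power of a uniform character takes any given value with probability at most $|c|/N$. It follows that each fixed $\boldsymbol n\neq\boldsymbol 0$ has $\boldsymbol\chi^{\boldsymbol n}=1$ with probability $O(1/N)$. In particular, 1) holds with probability $1-o(1)$.

Let $\boldsymbol n_1,\ldots,\boldsymbol n_s$ contain one vector from each pair $\pm\boldsymbol n$ in $\mathcal N$. Adding a further primitive vector if necessary, assume $s\geqslant2$. No two of these vectors are proportional. We show that $(\gamma(\boldsymbol\chi^{\boldsymbol n_j}))_{j\leqslant s}$ converges in distribution to the uniform law on $\mathbb T^s$. Then 2) holds with probability bounded away from zero, because the conditions for $\boldsymbol n$ and $-\boldsymbol n$ are conjugate. This will prove the lemma.

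For an integer $\ell$, let $\gamma_\ell=\gamma^\ell$ if $\ell\geqslant0$, and $\gamma_\ell=\bar\gamma^{|\ell|}$ otherwise. By Weyl's criterion, it suffices to prove that

$$A=\mathbb E_{\boldsymbol\chi}\prod_{j=1}^s\gamma_{\ell_j}(\boldsymbol\chi^{\boldsymbol n_j})\longrightarrow0$$

for each fixed nonzero $(\ell_1,\ldots,\ell_s)$. After relabeling and conjugating, we may assume $\ell_1>0$.

We use the Cauchy–Schwarz argument familiar from Gowers uniformity norms [5]. For $2\leqslant j\leqslant s$, choose $\boldsymbol v_j\in\mathbb Z^k$ with

$$\boldsymbol n_j\cdot\boldsymbol v_j=0,\qquad b_j:=\boldsymbol n_1\cdot\boldsymbol v_j\neq0.$$

Take independent uniform characters $\lambda_2,\ldots,\lambda_s$, and replace each $\chi_i$ by $\chi_i\prod_j\lambda_j^{(\boldsymbol v_j)_i}$. The distribution of $\boldsymbol\chi$ is unchanged. For $j\geqslant2$, the $j$th factor in $A$ has magnitude at most $1$ and does not depend on $\lambda_j$.

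Apply Cauchy–Schwarz once for each $j\geqslant2$, duplicating $\lambda_j$ and discarding the copies of the $j$th factor. This gives

$$|A|^{2^{s-1}}\leqslant\mathbb E_{\lambda_{j,0},\lambda_{j,1}}\ \mathbb E_{\boldsymbol\chi}\prod_{\omega\in\{0,1\}^{s-1}}\gamma_{(-1)^{|\omega|}\ell_1}\big(\boldsymbol\chi^{\boldsymbol n_1}\alpha_\omega\big),\qquad \alpha_\omega=\prod_{j=2}^s\lambda_{j,\omega_j}^{\,b_j},$$

where $|\omega|$ is the number of ones in $\omega$.

The characters $\alpha_\omega$ are pairwise distinct with probability $1-O(1/N)$. Since $\boldsymbol n_1$ is primitive, $\boldsymbol\chi^{\boldsymbol n_1}$ is uniform on $\widehat G$. When the $\alpha_\omega$ are distinct, Claim 1 applies to the inner average with $e=\ell_12^{s-2}$. Thus $|A|^{2^{s-1}}=O(1/\Delta+1/N)$, which tends to zero. ■

## Appendix B
## Proof of Lemma 8

We use the partial coloring theorem of Lovett and Meka [10]. Let $u_0\in[-1,1]^n$, let $v_j\in\mathbb R^n$ be finitely many vectors, and let $c_j\geqslant0$ satisfy $\sum_je^{-c_j^2/16}\leqslant n/16$. Then there is $u\in[-1,1]^n$, with at least $n/2$ coordinates equal to $\pm1$, such that

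$$|\langle u-u_0,v_j\rangle|\leqslant c_j\|v_j\|_2\quad\text{for all }j.$$

Their statement gives coordinates arbitrarily close to $\pm1$, and this form follows by compactness.

**Claim 2** *Every set $U$ of at most $\alpha N$ points has a coloring by $\pm1$ whose sum on each $U\cap H$ is $O(\alpha^{1/3}\Delta+\Delta^{2/3})$ in magnitude, with an absolute implied constant.*

*Proof:* Start from the zero vector on $U$. Apply the partial coloring theorem repeatedly to the set $V$ of coordinates not yet equal to $\pm1$, using the incidence vectors of the sets $V\cap H$.

Suppose $|V|=\beta N>0$. By (4), at most $|V|/36$ hyperplanes satisfy $|V\cap H|>\beta K+6\Delta$. Set $c_H=0$ for these hyperplanes, and $c_H=4\sqrt{\ln(36/\beta)}$ for the rest. Then $\sum_He^{-c_H^2/16}\leqslant|V|/18$, so the theorem applies. Each hyperplane sum changes by at most

$$4\sqrt{\ln(36/\beta)}\,\sqrt{\beta K+6\Delta}=O\big(\beta^{1/3}\Delta+\sqrt{\Delta\log N}\big).$$

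Each round at least halves $\beta$, and there are $O(\log N)$ rounds. Summing the errors and using $N\leqslant2\Delta^4$ proves the claim. ■

*Proof of Lemma 8:* We round one binary digit at a time, as in [9], while ensuring that $\Psi(f)=\sum_Pf(P)(1-f(P))$ never increases.

Choose $L$ with $2^L\geqslant N$. Round each value of $f$ to an adjacent multiple of $2^{-L}$, in the direction of the nearer of $0$ and $1$. This does not increase $\Psi$, and it changes each $f(H)$ by at most $1$.

For $j=L,L-1,\ldots,1$, let $U_j$ be the set of points where the current value is an odd multiple of $2^{-j}$. Each such point contributes at least $2^{-j-1}$ to $\Psi$, so $|U_j|\leqslant2^{j+1}\delta N$. Let $u$ be the coloring of $U_j$ from Claim 2, extended by zero. Both functions $f\pm2^{-j}u$ take values in $[0,1]$ that are multiples of $2^{-j+1}$. By concavity, one of them has $\Psi$ at most $\Psi(f)$, and we replace $f$ by that function.

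At the end, $f$ is the indicator of a set. The total change in any hyperplane sum is at most

$$1+\sum_{j\geqslant1}2^{-j}\,O\big((2^{j+1}\delta)^{1/3}\Delta+\Delta^{2/3}\big)=O\big(\delta^{1/3}\Delta+\Delta^{2/3}\big).$$

■

## Appendix C
## Proof of the Upper Bound in Theorem 9

*Proof:* Apply Theorem 3 with $r=2$, $\rho_i=\rho$, and $\mu$ uniform on $[-\sqrt3,\sqrt3]$. Let $S$ be the resulting set and $w$ its normalized secant sizes. For large $q$, we have $|w(\ell)|\leqslant2$ on every line $\ell$.

Fix $0<\eta<1$. Constants below may depend on $\eta$ and $\rho$. Independently for each point, with probability $\eta$, replace its membership in $S$ by a new Bernoulli variable of mean $\rho$. Call the new set $S'$, and put $Z_\ell=|S'\cap\ell|$.

The variable $Z_\ell$ is a sum of $q+1$ independent Bernoulli variables, each with parameter $\eta\rho$ or $1-\eta+\eta\rho$. With $\kappa^2=1-(1-\eta)^2$, we have, uniformly in $\ell$,

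$$\mathbb EZ_\ell=\rho(q+1)+(1-\eta)\sigma\sqrt q\,w(\ell),\qquad \operatorname{Var}Z_\ell=(\kappa^2+o(1))\sigma^2q.$$

Let $\varphi_\tau$ be the centered Gaussian density of variance $\tau^2$. If $Z$ is a sum of $q$ or $q+1$ such Bernoulli variables and has variance $\tau^2$, then

$$\Pr(Z=j)=\varphi_\tau(j-\mathbb EZ)+O(1/q) \tag{10}$$

uniformly in $j$. Indeed, on $[-\pi,\pi]$, the characteristic function of each centered summand differs by $O(|t|^3)$ from that of a Gaussian with the same variance. Both have magnitude at most $e^{-ct^2}$ for some $c>0$. The two products therefore differ by $O(q|t|^3e^{-c(q-1)t^2})$, and Fourier inversion gives (10).

Let $A_j$ be the number of lines with $Z_\ell=j$, and put $u=(j-\rho(q+1))/(\sigma\sqrt q)$. The functions $v\mapsto\varphi_\kappa(u-(1-\eta)v)$ are Lipschitz, uniformly in $u$. By (10) and Theorem 3, uniformly in $j$,

$$\begin{aligned}\mathbb EA_j&=\frac N{\sigma\sqrt q}\Big(\int\varphi_\kappa\big(u-(1-\eta)v\big)\,d\mu(v)+o(1)\Big)\\&\leqslant\frac{(1+o(1))\,q^{3/2}}{\sqrt{12}\,\sigma(1-\eta)}.\end{aligned} \tag{11}$$

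The inequality holds because the density of $\mu$ is at most $1/\sqrt{12}$.

We bound the variance by conditioning on intersections, as Nagy and Weiner do for a random set [12]. Let the distinct lines $\ell,\ell'$ meet in $P$. Given the membership of $P$ in $S'$, the events $Z_\ell=j$ and $Z_{\ell'}=j$ are independent. Apply (10) to the other $q$ points of each line. It shows that changing the membership of $P$ changes each conditional probability by $O(1/q)$. The covariance of the two events is thus $O(q^{-2})$, and

$$\operatorname{Var}A_j\leqslant\mathbb EA_j+O(N^2q^{-2})=O(q^2).$$

By Chebyshev's inequality, $\Pr(A_j>\mathbb EA_j+q^{7/5})=O(q^{-4/5})$.

By Hoeffding's inequality, with probability $1-o(1)$, every $Z_\ell$ lies within $2\sqrt q\ln q$ of $\rho(q+1)$. On this event, $|S'|=(\rho+o(1))N$, and only $O(\sqrt q\log q)$ specified values of $j$ can occur. A union bound over these values shows that some outcome has $|S'|=(\rho+o(1))N$ and

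$$B(S')\leqslant\frac{(1+o(1))\,q^{3/2}}{\sqrt{12}\,\sigma(1-\eta)}.$$

Letting $\eta$ tend to zero sufficiently slowly completes the proof. ■
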